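\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Euler approximations with varying coefficients:\\ A short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Sabanis's theorem on the $\mathcal L^p$-convergence of explicit Euler schemes for stochastic differential equations (SDEs) whose drift and diffusion coefficients may both grow superlinearly. Each step of the scheme is viewed as a martingale started from its conditional mean. The uniform moment bound, which is the main part of the original proof, then follows from expanding one square, for all exponents $p_0\ge2$ at once. The two accompanying theorems on strong order $1/2$ are also proved, and are extended to the critical exponent of the monotonicity condition.

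\medskip\noindent
\emph{AMS subject classifications.} Primary 60H35; secondary 65C30.

\noindent
\emph{Key words.} Tamed Euler scheme, moment bounds, monotone coefficients, strong convergence.
\end{abstract}

\section{Introduction}

Following the work on tamed drift coefficients in \cite{HJK} and \cite{S13}, Sabanis \cite{S16} introduced a class of explicit Euler schemes for SDEs whose diffusion coefficient may also grow superlinearly. His main theorem states that, if the coefficients are locally monotone and coercive with exponent $p_0$, these schemes converge in $\mathcal L^p$ for every $p<p_0$. Its proof combines a theorem on convergence in probability, quoted from \cite{GS}, with a long calculation which bounds the $p_0$th moments of the scheme. The purpose of this article is to give a short proof of the whole theorem, including both ingredients, under the original hypotheses.

The difficulty can be seen in the scalar version of the main example of \cite{S16}, the $3/2$-model
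\[
dX(t)=\lambda X(t)\bigl(\mu-|X(t)|\bigr)\,dt+\xi|X(t)|^{3/2}\,dW(t).
\]
The scheme $X_n$ has step $h=1/n$, and its coefficients $b_n,\sigma_n$ are those of the equation divided by $1+n^{-1/2}|x|$. They are evaluated at the last grid value $\bar X_n$. Hence It\^o's formula for $|X_n|^{p_0}$ contains, besides the terms controlled by coercivity, the correction
\begin{equation}\label{correction}
|X_n|^{p_0-2}\,(X_n-\bar X_n)\,b_n(\bar X_n).
\end{equation}
When $|\bar X_n|$ is of order $n^{1/2}$, the last two factors are of order $n^{-1/4}|\bar X_n|$ and $n^{1/2}|\bar X_n|$, so an estimate by absolute values loses a factor $n^{1/4}$. In \cite[Lemma 2]{S16} the necessary cancellation is obtained for $p_0\ge4$ by a second application of It\^o's formula and the estimation of seven terms. The case $p_0=2$ has its own lemma, and the range $2<p_0<4$ is only outlined. That result is still the one quoted in recent work such as \cite{DJX}.

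Other approaches to moment bounds are available. In \cite{HJ} and \cite{TZ} the scheme is first estimated on events of large probability, at the price of some of the moments. For truncated schemes, \cite{LMY} expands $(1+|x|^2)^{p/2}$ over one step. The loss in \eqref{correction} disappears if the taming is so strong that $|b_n|$ and $|\sigma_n|$ are bounded by $Cn^{\theta}(1+|x|)$ and $Cn^{\theta'}(1+|x|)$ with $\theta+\theta'\le1/2$. This is the setting of \cite[Theorem 1.2]{Klioba}, where a one-step estimate is iterated for SPDEs. In the example above, however, $\theta+\theta'=3/4$.

In the present proof the term \eqref{correction} does not arise. One step from $x$ ends at the same point as a Brownian martingale started from $x+hb_n(x)$. An elementary martingale inequality, \eqref{zakai} below, therefore gives
\begin{align*}
\|x+hb_n(x)+\sigma_n(x)W(h)\|_{p_0}^2
&\le|x+hb_n(x)|^2+(p_0-1)h|\sigma_n(x)|^2\\
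&=|x|^2+h\bigl[2xb_n(x)+(p_0-1)|\sigma_n(x)|^2\bigr]+h^2|b_n(x)|^2 .
\end{align*}
The bracket is exactly the expression in the coercivity condition, and taming bounds the last term by $Ch(1+|x|^2)$. It only remains to iterate.

The tools are known ones. Inequality \eqref{zakai} goes back to Zakai \cite{Zakai}; see \cite{Rio} for a discrete counterpart. Lemma~\ref{basic}, which contains it, is a special case of \cite[Theorem 2.4 and Corollary 2.5]{HHM}, and the few lines of their argument needed here are reproduced. Separating the drift step from the noise step is familiar from split-step methods \cite{HMS} and from moment estimates for Lipschitz coefficients \cite{PS}. The localisation in Lemma~\ref{probability} follows the pattern of \cite{Krylov,Gyongy,GS}, and the stopping argument in Section~\ref{uniform-section} is the one behind Lenglart's inequality \cite{Lenglart}. What appears to be new is the observation that \eqref{zakai}, applied conditionally after the whole drift increment, matches the coercivity condition with no loss. A smaller gain is that the rate theorems of \cite{S16} are obtained for $p\le p_1$ instead of $p<p_1$, where $p_1$ is the exponent in the monotonicity condition.

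Finally, some notation is fixed. Euclidean and Hilbert--Schmidt norms are both written $|\cdot|$, and $xy$ is the scalar product of $x,y\in\R^d$. For a random vector or matrix $Z$, set $\|Z\|_p=(\E|Z|^p)^{1/p}$. The letter $C$ stands for a finite constant which may change from line to line, but does not depend on $n$, on the time and space variables, or on any stopping time.

\section{Main results}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\Prob)$ which satisfies the usual conditions and carries a $d_1$-dimensional $\{\mathcal F_t\}$-Wiener process $W$. The equation and the scheme are, for $t\in[0,T]$,
\begin{align}
dX(t)&=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t),\label{sde}\\
dX_n(t)&=b_n(t,\bar X_n(t))\,dt+\sigma_n(t,\bar X_n(t))\,dW(t),\label{scheme}
\end{align}
where $\bar X_n(t)=X_n(\kappa_n(t))$, $\kappa_n(t)=\lfloor nt\rfloor/n$, and $X_n(0)=X(0)$ is $\mathcal F_0$-measurable. The coefficients are Borel functions, with $b,b_n$ taking values in $\R^d$ and $\sigma,\sigma_n$ in $\R^{d\times d_1}$.

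Let $p_0,p_1\in[2,\infty)$. The conditions below, and their labels, are those of \cite{S16}. Inequalities are required for all $t\in[0,T]$, $n\ge1$ and, unless restricted, all $x,y\in\R^d$. The constants $K,M,N_R,L_R$ are positive and finite.
\begin{enumerate}
\item[A-1.] The map $x\mapsto b(t,x)$ is continuous for each $t$.
\item[A-2.] For each $R\ge0$, $|b(t,x)|\le N_R$ when $|x|\le R$.
\item[A-3.] For each $R>0$ and $|x|,|y|\le R$,
\[
2(x-y)(b(t,x)-b(t,y))+(p_1-1)|\sigma(t,x)-\sigma(t,y)|^2\le L_R|x-y|^2.
\]
\item[A-4.] $2xb(t,x)+(p_0-1)|\sigma(t,x)|^2\le K(1+|x|^2)$.
\item[A-5.] $\|X(0)\|_{p_0}<\infty$.
\item[B-1.] For each $R\ge0$,
\[
\lim_{n\to\infty}\int_0^T\sup_{|x|\le R}\bigl[|b_n(t,x)-b(t,x)|^{p_0}+|\sigma_n(t,x)-\sigma(t,x)|^{p_0}\bigr]\,dt=0.
\]
\item[B-2.] One has $|b_n|\le|b|$, $|\sigma_n|\le|\sigma|$ and, for some $\alpha\in(0,1/2]$,
\[
|b_n(t,x)|\le Mn^\alpha(1+|x|),\qquad|\sigma_n(t,x)|^2\le Mn^\alpha(1+|x|^2).
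\]
\item[B-3.] $2xb_n(t,x)+(p_0-1)|\sigma_n(t,x)|^2\le K(1+|x|^2)$.
\end{enumerate}

\begin{remark}\label{wellposed}
By A-2 and A-4, $\sigma$ is bounded on $[0,T]\times\{|x|\le R\}$. By A-2 and A-3, it is continuous in $x$. Thus, under A-1--A-4, equation \eqref{sde} has a unique continuous adapted solution on $[0,T]$; see \cite{Krylov}. This fact serves only to define $X$. Under B-2, the scheme \eqref{scheme} is well defined by recursion over the grid intervals.
\end{remark}

The main theorem is \cite[Theorem 1]{S16}.

\begin{theorem}\label{main}
Under \textup{A-1--A-5} and \textup{B-1--B-3}, for every $0<p<p_0$,
\[
\lim_{n\to\infty}\sup_{0\le t\le T}\E|X(t)-X_n(t)|^p=0.
\]
\end{theorem}

Rates of convergence require global monotonicity and a specific choice of $b_n$ and $\sigma_n$.
\begin{enumerate}
\item[A-6.] There are $l,L>0$ such that A-3 holds with $L_R=L$ for all $R$, and
\[
|b(t,x)-b(t,y)|\le L(1+|x|^l+|y|^l)|x-y|.
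\]
\end{enumerate}

\noindent$\mathfrak p$-\emph{condition.} One has $l\le(p_0-2)/4$ and $0<p\le p_*:=\min\{p_1,\,p_0/(2l+1)\}$, and
\[
b_n=\theta_nb,\qquad\sigma_n=\theta_n\sigma,\qquad\text{where }\theta_n(x)=\frac1{1+n^{-1/2}|x|^l}.
\]
The bound on $l$ is equivalent to $p_*\ge2$.

\begin{remark}\label{growth}
Conditions A-2, A-4 and A-6 give
\begin{equation}\label{poly}
\begin{gathered}
|b(t,x)|\le C(1+|x|)^{l+1},\qquad|\sigma(t,x)|\le C(1+|x|)^{l/2+1},\\
|\sigma(t,x)-\sigma(t,y)|\le C(1+|x|+|y|)^{l/2}|x-y|.
\end{gathered}
\end{equation}
For the two bounds on $\sigma$, move the drift terms in A-4 and A-3 to the right-hand side. Moreover,
\begin{equation}\label{theta}
\theta_n^2\le\theta_n\le1,\qquad\theta_n(x)\le Cn^{1/2}(1+|x|)^{-l},\qquad1-\theta_n(x)\le n^{-1/2}|x|^l.
\end{equation}
Hence $\theta_nb$ and $\theta_n\sigma$ satisfy B-1--B-3 with $\alpha=1/2$.
\end{remark}

\begin{theorem}\label{rate}
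Under \textup{A-2}, \textup{A-4--A-6} and the $\mathfrak p$-condition,
\[
\sup_{0\le t\le T}\E|X(t)-X_n(t)|^p\le Cn^{-p/2}.
\]
\end{theorem}

\begin{theorem}\label{uniform}
Under the hypotheses of Theorem~\ref{rate}, for every $0<q<p$,
\[
\E\sup_{0\le t\le T}|X(t)-X_n(t)|^q\le Cn^{-q/2}.
\]
\end{theorem}

\begin{remark}
With the further restriction $p<p_1$, these are Theorems 2 and 3 of \cite{S16}. The Appendix gives an equation for which the mean-square rate needs the case $p=p_1$.
\end{remark}

\section{Convergence in probability and moment bounds}

It\^o's formula is used only once, in the following lemma (cf.\ \cite{Zakai,HHM}).

\begin{lemma}\label{basic}
Let $p\ge2$ and $c\ge0$, let $dY=f\,dt+g\,dW$ be an It\^o process in $\R^d$, and let $\tau\le T$ be a stopping time. Suppose that, for a nonnegative measurable process $\gamma$,
\[
2Yf+(p-1)|g|^2\le c|Y|^2+\gamma\qquad\text{on }[0,\tau).
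\]
Then
\[
\|Y(\tau)\|_p^2\le e^{cT}\Bigl(\|Y(0)\|_p^2+\int_0^T\|\gamma(s)\|_{p/2}\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Passing to $e^{-ct/2}Y(t)$ reduces the claim to $c=0$. By Fatou's lemma, one may also assume that $\tau$ is no later than the first time at which $|Y(t)|+\int_0^t|g|^2ds\ge R$, for some $R$. Then $m(t):=\E|Y(t\wedge\tau)|^p$ is bounded, and the stochastic integral in It\^o's formula for $|Y(t\wedge\tau)|^p$ has mean zero. The drift in that formula is at most $\frac p2|Y|^{p-2}(2Yf+(p-1)|g|^2)$. H\"older's inequality thus gives, for any $\varepsilon>0$,
\[
m(t)\le u(t):=\varepsilon+m(0)+\frac p2\int_0^tm(s)^{1-2/p}\|\gamma(s)\|_{p/2}\,ds.
\]
The function $u$ is positive and absolutely continuous, and $m\le u$ implies $(u^{2/p})'\le\|\gamma\|_{p/2}$ almost everywhere. Integrate over $[0,T]$ and let $\varepsilon\to0$.
\end{proof}

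In particular, taking $f=0$, $c=0$ and $\gamma=(p-1)|g|^2$, one has for $a\in\R^d$ and $0\le r\le t\le T$
\begin{equation}\label{zakai}
\Bigl\|a+\int_r^tg(s)\,dW(s)\Bigr\|_p^2\le|a|^2+(p-1)\int_r^t\|g(s)\|_p^2\,ds.
\end{equation}

From now on, time arguments are omitted where no confusion can arise. Put $\chi_n=X-X_n$ and $\Delta_n=X_n-\bar X_n$. Then $\chi_n(0)=0$ and $d\chi_n=f_n\,dt+g_n\,dW$, where
\[
f_n=b(X)-b_n(\bar X_n),\qquad g_n=\sigma(X)-\sigma_n(\bar X_n).
\]

\begin{lemma}\label{probability}
Under \textup{A-1--A-4}, \textup{B-1} and \textup{B-2}, $\sup_{t\le T}|\chi_n(t)|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1<R$; constants in this proof may depend on $R$. Define
\begin{gather*}
\tau_n=T\wedge\inf\{t:|X(t)|\ge R-1\text{ or }|\chi_n(t)|\ge\varepsilon\},\\
\delta_n(s)=\sup_{|x|\le R}\bigl[|b_n(s,x)-b(s,x)|+|\sigma_n(s,x)-\sigma(s,x)|\bigr].
\end{gather*}
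On $[0,\tau_n)$ the processes $X$, $X_n$ and $\bar X_n$ stay in the ball of radius $R$. There $b,\sigma,b_n,\sigma_n$ are bounded uniformly in $n$ and in time, by A-2, Remark~\ref{wellposed} and B-2. Since $X-\bar X_n=\chi_n+\Delta_n$ and $p_1\ge2$, this boundedness and A-3 give, on $[0,\tau_n)$,
\begin{align*}
2\chi_nf_n+|g_n|^2
&\le2(X-\bar X_n)(b(X)-b(\bar X_n))+|\sigma(X)-\sigma(\bar X_n)|^2+C(|\Delta_n|+\delta_n)\\
&\le L_R|\chi_n|^2+C\bigl(|\Delta_n|\one_{\{|\bar X_n|\le R\}}+\delta_n\bigr).
\end{align*}
The event $\{|\bar X_n(s)|\le R\}$ belongs to $\mathcal F_{\kappa_n(s)}$, and on it the integrands in \eqref{scheme} are bounded over $[\kappa_n(s),s]$. So $\E[|\Delta_n(s)|\one_{\{|\bar X_n(s)|\le R\}}]\le Cn^{-1/2}$ by It\^o's isometry. Lemma~\ref{basic} with $p=2$, together with B-1, now yields
\[
\E|\chi_n(\tau_n)|^2\le C\Bigl(n^{-1/2}+\int_0^T\delta_n(s)\,ds\Bigr)\longrightarrow0.
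\]
By continuity of the paths and Chebyshev's inequality,
\[
\Prob\Bigl(\sup_{t\le T}|\chi_n(t)|\ge\varepsilon\Bigr)\le\Prob\Bigl(\sup_{t\le T}|X(t)|\ge R-1\Bigr)+\varepsilon^{-2}\E|\chi_n(\tau_n)|^2.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{moments}
Under \textup{A-1--A-5}, \textup{B-2} and \textup{B-3},
\[
\sup_{n\ge1}\sup_{t\le T}\bigl(\|X(t)\|_{p_0}+\|X_n(t)\|_{p_0}\bigr)<\infty.
\]
\end{lemma}

\begin{proof}
For $X$, apply Lemma~\ref{basic} with $p=p_0$ and $c=\gamma=K$, using A-4 and A-5.

For $X_n$, let $r$ be a grid point and $r\le t\le(r+1/n)\wedge T$. For $x\in\R^d$ put
\[
Z(x)=x+\int_r^tb_n(s,x)\,ds+\int_r^t\sigma_n(s,x)\,dW(s).
\]
Apply \eqref{zakai} with $a=x+\int_r^tb_n(s,x)\,ds$ and expand $|a|^2$. By B-3, B-2 and $\alpha\le1/2$,
\begin{align*}
\|Z(x)\|_{p_0}^2
&\le|x|^2+\int_r^t\bigl[2xb_n(s,x)+(p_0-1)|\sigma_n(s,x)|^2\bigr]\,ds+\Bigl|\int_r^tb_n(s,x)\,ds\Bigr|^2\\
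&\le|x|^2+\frac An(1+|x|^2),\qquad\text{where }A=K+2M^2.
\end{align*}
The increments of $W$ after $r$ are independent of $\mathcal F_r$. So the conditional law of $X_n(t)$ given $\mathcal F_r$ is the law of $Z(x)$ at $x=X_n(r)$, and
\[
\bigl(\E[|X_n(t)|^{p_0}\mid\mathcal F_r]\bigr)^{2/p_0}\le\Bigl(1+\frac An\Bigr)|X_n(r)|^2+\frac An.
\]
Taking $\mathcal L^{p_0/2}$-norms and using the triangle inequality gives
\[
1+\|X_n(t)\|_{p_0}^2\le\Bigl(1+\frac An\Bigr)\bigl(1+\|X_n(r)\|_{p_0}^2\bigr).
\]
Every $t\le T$ is reached in at most $nT+1$ steps, so $1+\|X_n(t)\|_{p_0}^2\le e^{A(T+1)}(1+\|X(0)\|_{p_0}^2)$.
\end{proof}

\section{Proof of main results}

\subsection{$\mathcal L^p$-convergence}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\varepsilon>0$, H\"older's inequality gives
\[
\E|\chi_n(t)|^p\le\varepsilon^p+\|\chi_n(t)\|_{p_0}^p\,\Prob\Bigl(\sup_{s\le T}|\chi_n(s)|\ge\varepsilon\Bigr)^{1-p/p_0}.
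\]
By Lemmas \ref{probability} and \ref{moments}, the last term tends to zero uniformly in $t$. Let $\varepsilon\to0$.
\end{proof}

The main theorem is now proved. The rest of the article concerns rates.

\begin{proof}[Proof of Theorem~\ref{rate}]
Since $p\le p_*$, it is enough to show that
\begin{equation}\label{stopped}
\|\chi_n(\tau)\|_{p_*}\le Cn^{-1/2}\qquad\text{for every stopping time }\tau\le T.
\end{equation}
Let $\rho_n=1+|X|+|X_n|+|\bar X_n|$. By Remark~\ref{growth} and Lemma~\ref{moments}, $\|\rho_n(s)\|_{p_0}\le C$. Put
\[
u_n=b(X_n)-b_n(\bar X_n),\qquad v_n=\sigma(X_n)-\sigma_n(\bar X_n).
\]
Adding and subtracting $b(\bar X_n)$ and $\sigma(\bar X_n)$, one finds from A-6, \eqref{poly} and \eqref{theta} that
\[
|u_n|+\rho_n^{l/2}|v_n|\le C\eta_n,\qquad\text{where }\eta_n=\rho_n^l|\Delta_n|+n^{-1/2}\rho_n^{2l+1}.
\]
Now $f_n=b(X)-b(X_n)+u_n$ and $g_n=\sigma(X)-\sigma(X_n)+v_n$. Expand $|g_n|^2$, apply A-6 with $p_*\le p_1$, and bound the cross term by the last inequality in \eqref{poly}. This gives
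\begin{align*}
2\chi_nf_n+(p_*-1)|g_n|^2
&\le L|\chi_n|^2+2|\chi_n||u_n|+C\rho_n^{l/2}|\chi_n||v_n|+C|v_n|^2\\
&\le(L+1)|\chi_n|^2+C\eta_n^2.
\end{align*}
By Lemma~\ref{basic}, \eqref{stopped} follows once it is shown that $\|\eta_n(s)\|_{p_*}\le Cn^{-1/2}$.

Let $k=p_0/(l+1)\ge2$. By \eqref{poly}, both integrands in \eqref{scheme} are at most $C\rho_n^{l+1}$ in norm, and so are bounded in $\mathcal L^k$. Minkowski's inequality and \eqref{zakai} then give $\|\Delta_n(s)\|_k\le Cn^{-1/2}$. Since $l/p_0+1/k=(2l+1)/p_0\le1/p_*$, H\"older's inequality yields
\[
\|\eta_n(s)\|_{p_*}\le\|\rho_n(s)\|_{p_0}^l\|\Delta_n(s)\|_k+n^{-1/2}\|\rho_n(s)\|_{p_0}^{2l+1}\le Cn^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Uniform $\mathcal L^p$ and almost sure convergence}\label{uniform-section}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $S_n=n^{1/2}\sup_{t\le T}|\chi_n(t)|$ and $z>0$. Apply \eqref{stopped} to the stopping time $\tau=T\wedge\inf\{t:n^{1/2}|\chi_n(t)|\ge z\}$. By Markov's inequality,
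\begin{equation}\label{tail}
\Prob(S_n\ge z)=\Prob\bigl(n^{1/2}|\chi_n(\tau)|\ge z\bigr)\le Cz^{-p_*}.
\end{equation}
Hence $\E S_n^q\le1+Cq\int_1^\infty z^{q-1-p_*}\,dz$, which is finite because $q<p_*$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{rate}, for every $0<\nu<1/2-1/p_*$,
\[
\sup_{n\ge1}\,n^\nu\sup_{t\le T}|X(t)-X_n(t)|<\infty\qquad\text{almost surely}.
\]
\end{cor}

\begin{proof}
With $z=n^{1/2-\nu}$, the bound \eqref{tail} is summable in $n$. Apply the Borel--Cantelli lemma.
\end{proof}

When $p_1\ge p_0/(2l+1)$, this is \cite[Corollary 1]{S16}. The statement there does not mention $p_1$, but its proof uses Theorem 3 of that paper, which requires $p<p_1$.

\section*{Appendix}

Consider the scalar equation \eqref{sde} with a deterministic initial value and
\[
b(x)=-x|x|,\qquad\sigma(x)=\tfrac43\sin\bigl(|x|^{3/2}\bigr).
\]
Conditions A-2, A-4 and A-5 hold for every $p_0$, and $|b(x)-b(y)|\le(|x|+|y|)|x-y|$, so one may take $l=1$. Both coefficients are continuously differentiable, and
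\[
2b'(x)+(p_1-1)\sigma'(x)^2=4|x|\bigl[(p_1-1)\cos^2\bigl(|x|^{3/2}\bigr)-1\bigr].
\]
The monotonicity inequality in A-6 holds if and only if this expression is at most $L$ for all $x$. Necessity follows by letting $y\to x$, and sufficiency from $|\sigma(x)-\sigma(y)|^2\le(x-y)\int_y^x\sigma'(z)^2\,dz$ for $y<x$. Thus A-6 holds with $p_1=2$ and with no larger exponent. Taking $p_0=6$, Theorem~\ref{rate} gives $\sup_{t\le T}\E|X(t)-X_n(t)|^2\le C/n$, a case excluded by the restriction $p<p_1$.

\end{document}
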